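\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HHH}{HHH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DHom}{DHom}
\DeclareMathOperator{\DEnd}{DEnd}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Id}{Id}

\begin{document}

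\title{A short computation of the stable homology of torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hogancamp's theorem that the integral triply graded Khovanov--Rozansky homology of the torus link $T_{n,k}$ tends, as $k\to\infty$, to a free graded commutative ring on $n$ even and $n$ odd generators. The core of the original proof is the explicit construction of a chain map whose cone kills Bott--Samelson bimodules. We obtain such a map from a single extension problem, whose obstruction vanishes by the Markov move and parity. The ring is then read off from two long exact sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gorsky, Oblomkov, Rasmussen and Shende \cite{GORS14} conjectured a description of the triply graded homology of torus knots in terms of rational Cherednik algebras. Their prediction simplifies when the number of twists goes to infinity, and in this form it was proved by Hogancamp \cite{Hog18}. An exact triangle found in the course of that proof later led to the homology of all positive torus links \cite{EH19,Mel22,HM19}.

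In this paper we give a short proof of Hogancamp's theorem, and of the triangle along with it.

\begin{theorem}\label{thm:stable}
Fix $n\geq 1$. The integral Khovanov--Rozansky homology of $T_{n,k}$, suitably shifted, stabilizes as $k\to\infty$. The limit is the triply graded ring
\[
\Z[u_1,\ldots,u_n,\xi_1,\ldots,\xi_n],\qquad \deg u_i=q^{2i}t^{2-2i},\quad \deg\xi_i=q^{2i-4}at^{2-2i}.
\]
\end{theorem}

Here $q$, $a$, $t$ record the internal, Hochschild and homological degrees. The $u_i$ are polynomial generators and the $\xi_i$ are exterior generators.

Following \cite{Kho07,Kra10}, the homology of a braid closure is defined, up to a shift, by applying a functor $\HHH$ to the Rouquier complex of the braid. If $X$ is the Rouquier complex of $\sigma_{n-1}\cdots\sigma_1$, the homology of $T_{n,k}$ is therefore $\HHH(X^k)$. The next two theorems, also due to Hogancamp, describe the limit and its product, and together they contain Theorem \ref{thm:stable}. The notation is explained in \S\ref{subsec:notation}.

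\begin{theorem}\label{thm:projector}
There is a directed system $R\to X\to X^2\to\cdots$ whose homotopy colimit $P_n$ lies in $\K_n$ and, with its structure map $\eta_n:R\to P_n$, satisfies:
\begin{itemize}
\item[(P1)] $P_nB_i\simeq 0\simeq B_iP_n$ for all $i$.
\item[(P2)] $\Cone(\eta_n)$ is equivalent to a complex of sums of nontrivial Bott--Samelson bimodules.
\end{itemize}
These conditions determine $(P_n,\eta_n)$ up to a unique isomorphism in $\K_n$. The map $\HHH(X^k)\to\HHH(P_n)$ is bijective in $t$-degrees greater than $-2\lfloor k/n\rfloor$.
\end{theorem}

\begin{theorem}\label{thm:main}
As triply graded rings,
\[
\HHH(P_n)\cong\DEnd(P_n)\cong\Z[u_1,\ldots,u_n,\xi_1,\ldots,\xi_n],
\]
with the degrees given in Theorem \ref{thm:stable}.
\end{theorem}

Beyond standard homological algebra, our proofs use only the braid relations for Rouquier complexes, which are already needed to define the homology.

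\subsection{The main idea}

First consider the Hecke algebra, where $P_n$ becomes the one-row Young symmetrizer $p_n$. Let $Y$ be the Rouquier complex of $\sigma_{n-1}\inv\cdots\sigma_1\inv$. Both $p_{n-1}[X]$ and $p_{n-1}[Y]$ are annihilated on the right by $[B_2],\ldots,[B_{n-1}]$, and their products with $[B_1]$ agree up to a factor $q^{2n}$. A linear combination of them is thus annihilated by every $[B_i]$, and one finds
\[
p_{n-1}[X]-q^{2n}p_{n-1}[Y]=(1-q^{2n})p_n .
\]

We categorify this argument as it stands. Put $V=q^{2n}t^{2-2n}P_{n-1}Y$ and $W=P_{n-1}X$. Both kill $B_2,\ldots,B_{n-1}$, and there is an equivalence $\phi:VB_1\to WB_1$. Writing $\e:B_1\to R$ for multiplication, we look for a map $\beta$ which completes the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
VB_1&\xrightarrow{\ \ \phi\ \ }&WB_1\\[3pt]
{\scriptstyle V\e}\big\downarrow&&\big\downarrow{\scriptstyle W\e}\\[3pt]
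V&\xrightarrow{\ \ \beta\ \ }&W.
\end{array}
\end{equation}
By the Markov move, the obstruction lies in an odd $t$-degree of $\DEnd(P_{n-1})$, so it vanishes by induction. Commutativity of the square alone forces $\Cone(\beta)$ to kill $B_1$. It follows that $\Cone(\beta)$ is also the cone of an endomorphism $u_n$ of $P_n$. Comparing the two descriptions of this cone computes $\DEnd(P_n)$. We never need a formula for $\phi$, $\beta$ or $u_n$.

\subsection{Relation to other work}

\textbf{The original proof.} The induction on $n$, the triangle $V\to W\to\Cone(\beta)$, and the use of the Markov move together with parity all come from \cite{Hog18}. There $\Cone(\beta)$ is assembled as a four-term twisted complex, using the corresponding maps on $n-1$ strands and three homotopies. That it kills $B_1$ is checked separately for $n=2$, $n=3$ and $n\geq4$. The projector is then rebuilt as an infinite periodic complex, its partial trace is simplified, and the simplification is shown to be equivariant. These steps are replaced here by the square \eqref{eq:square} and the exact sequences of \S\ref{subsec:ring}, which are the new part of this paper.

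Sections \ref{sec:projector} and \ref{sec:homology} contain brief proofs of known facts. The realization of projectors as infinite twists is due to Rozansky \cite{Roz14}. The formal consequences of (P1) and (P2) are as in \cite{CK12,Hog17,Hog18}. The Markov move goes back to \cite{KR08,Kho07}, and its formulation through an adjunction is from \cite{Hog18}.

\textbf{Other constructions of $\beta$.} The $\mathfrak{sl}_2$ analogue of $\Cone(\beta)$ is built in \cite{Hog14} as a twisted complex with $2n$ terms. Its two middle terms correspond to the complex $E$ in our Lemma \ref{lem:phi}. Recently \c{C}ataltepe \cite{Cat26} constructed the type $B$ analogue of $\beta$ by a computation of morphism spaces and a parity argument, starting from an explicit simplification of the product of the projector with a Jucys--Murphy complex. Parity also underlies the eigenmaps of \cite{EH18}.

\textbf{Finite torus links.} One can instead pass to the limit in a computation for finite torus links. This is done in \cite{BGHW25} for the $y$-ified theory in characteristic zero, using \cite{GH22}. These finite computations rely in turn on the triangle of \cite{Hog18}.

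\subsection{Outline of the paper}

In \S\ref{sec:projector} we construct $P_n$ and prove Theorem \ref{thm:projector}. In \S\ref{sec:homology} we prove the Markov move and describe the product on $\HHH(P_n)$. In \S\ref{sec:structure} we construct $\beta$ and prove Theorem \ref{thm:main}. A reader familiar with projectors can go directly to \S\ref{sec:structure}.

\subsection{Notation}\label{subsec:notation}

Let $R=R_n=\Z[x_1,\ldots,x_n]$, with $\deg x_i=q^2$. For $1\leq i<n$ let $R^i$ be the subring of polynomials symmetric in $x_i,x_{i+1}$, and put $B_i=R\otimes_{R^i}R$. (This is $B_i(1)$ in \cite{Hog18}.) We write $CD$ for $C\otimes_RD$, and $Cf$, $fC$ for $\Id_C\otimes f$, $f\otimes\Id_C$. The letters $q,a,t$ also denote the functors which raise the three degrees by one.

A \emph{Bott--Samelson bimodule} is a bimodule $q^jB_{i_1}\cdots B_{i_r}$. It is \emph{nontrivial} if $r\geq1$. Let $\K_n$ be the homotopy category of bounded above complexes whose terms are finite sums of Bott--Samelson bimodules. Differentials raise the $t$-degree, so the suspension is $t\inv$. We write $\simeq$ for homotopy equivalence and $\Hom$ for maps of degree zero, and we underline terms of $t$-degree zero.

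Let $\CC_n$ be the bounded derived category of all graded $R$-bimodules, with the derived tensor product. Its cohomological degree is the $a$-degree. Let $\DD_n$ be the homotopy category of bounded above complexes over the additive category $\CC_n$. Bott--Samelson bimodules are free on each side, so $\K_n$ is a full monoidal subcategory of $\DD_n$. Set
\[
\DHom(C,D)=\bigoplus_{i,j,k}\Hom_{\DD_n}(q^ia^jt^kC,D),\qquad\DEnd(C)=\DHom(C,C),
\]
where the displayed summand has degree $q^ia^jt^k$. Then $\HHH(C)=\DHom(R,C)$ is the homology of the complex obtained by applying Hochschild cohomology $\HH$ to each term of $C$. A triply graded group is \emph{even} if it vanishes in odd $t$-degrees.

Finally, $I:\DD_{n-1}\to\DD_n$ is the monoidal functor $I(C)=C\otimes_\Z\Z[x_n]$, which adds a strand.

\section{The one-row projector}\label{sec:projector}

\subsection{Rouquier complexes}

Put
\[
F_i=\big(B_i\xrightarrow{\ \e\ }\underline R\big),\qquad F_i\inv=\big(\underline R\xrightarrow{\ \e^*\ }q^{-2}B_i\big),
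\]
where $\e$ is multiplication and $\e^*(1)=x_i\otimes1-1\otimes x_{i+1}$. Up to homotopy equivalence, $F_i$ and $F_i\inv$ are mutually inverse and the $F_i$ satisfy the braid relations. This is due to Rouquier \cite{Rou04}; see \cite{EK10,Kra10} for integer coefficients. A \emph{Rouquier complex} is a product of the $F_i^{\pm1}$. In particular
\[
X=F_{n-1}\cdots F_1,\qquad Y=F_{n-1}\inv\cdots F_1\inv .
\]
The shape of $F_i^{\pm1}$ shows that
\begin{equation}\label{eq:absorb}
CB_i\simeq0\ \Longrightarrow\ CF_i^{\pm1}\simeq C,\qquad\qquad B_iC\simeq0\ \Longrightarrow\ F_i^{\pm1}C\simeq C.
\end{equation}

\begin{lemma}\label{lem:B}\leavevmode
\begin{enumerate}
\item The map $\e B_i:B_iB_i\to B_i$ has a right inverse, and $F_i^{\pm1}B_i\simeq(q^2t\inv)^{\pm1}B_i$.
\item If $G$ is a Rouquier complex and $GF_i\simeq F_jG$, then $GB_i\simeq B_jG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose the middle factor of $B_iB_i=R\otimes_{R^i}R\otimes_{R^i}R$ as $R^i\oplus R^ix_i$. This gives $B_iB_i\cong B_i\oplus q^2B_i$, and $\e B_i$ is the identity on the first summand. Cancelling that summand yields $F_iB_i\simeq q^2t\inv B_i$. Multiply by $F_i\inv$ for the other sign.

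(2) The inclusion $\iota_i:R\to F_i$ has cone $t\inv B_i$. It generates $\Hom(R,F_i)\cong\Z$, because the degree zero endomorphisms of $R$ are the integers and no nonzero integer multiple of $1\otimes1\in B_i$ is central. Conjugation by $G$ is an exact autoequivalence taking $R$ to $R$ and $F_i$ to $F_j$. It therefore takes $\iota_i$ to $\pm\iota_j$, and hence $B_i$ to $B_j$.
\end{proof}

By (2) and the braid relations, $B_i$ commutes with $F_j^{\pm1}$ for $|i-j|\geq2$, and
\begin{equation}\label{eq:slide}
XB_i\simeq B_{i-1}X,\qquad YB_i\simeq B_{i-1}Y\qquad(2\leq i\leq n-1).
\end{equation}

\subsection{Complexes which kill Bott--Samelson bimodules}

\begin{lemma}\label{lem:terms}
Let $C,D$ be complexes over an additive category, with $C$ bounded above. If $\Hom(t^jC^j,D)=0$ in the homotopy category for each term $C^j$, then $\Hom(C,D)=0$. In particular, $C\in\K_n$ is contractible if $\Hom(t^jM,C)=0$ for all $j$ and all Bott--Samelson bimodules $M$.
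\end{lemma}

\begin{proof}
We build a null-homotopy $h$ of a chain map $f:C\to D$ by descending induction. Suppose that $f^i=dh^i+h^{i+1}d$ for $i>j$. Then $d(f^j-h^{j+1}d)=0$, so $f^j-h^{j+1}d$ is a chain map $t^jC^j\to D$. By hypothesis it equals $dh^j$ for some $h^j$. For the last claim take $D=C$.
\end{proof}

\begin{definition}
A complex $Z\in\K_n$ is \emph{local} if $ZB_i\simeq0$ for all $i$. Let $\N\subset\K_n$ consist of the complexes equivalent to one whose terms are sums of nontrivial Bott--Samelson bimodules.
\end{definition}

\begin{lemma}\label{lem:local}
Let $Z$ be local.
\begin{enumerate}
\item If $N\in\N$, then $\DHom(N,Z)=0$ and $NZ\simeq0\simeq ZN$.
\item If $\eta:R\to C$ has its cone in $\N$, then $\eta^*:\DHom(C,Z)\to\HHH(Z)$ is bijective, and $\eta Z$ and $Z\eta$ are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R^i$-module $R$ is free of rank two, and its dual is a free $R$-module generated by the divided difference operator. So induction and restriction along $R^i\subset R$ are exact and biadjoint up to a shift. Hence $(-)\otimes_RB_i$ is exact and self-adjoint up to a shift, and the adjunction passes to $\CC_n$ and $\DD_n$. Thus $\DHom(MB_i,Z)$ is a shift of $\DHom(M,ZB_i)=0$ for every bimodule $M$. Lemma \ref{lem:terms}, applied over $\CC_n$, gives $\DHom(N,Z)=0$.

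The complex $NZ$ is local and lies in $\N$, so its identity map is zero. In particular $B_iZ\simeq0$ for all $i$. We may therefore repeat the argument with left and right exchanged, and obtain $ZN\simeq0$. This proves (1), and (2) follows by taking $N=\Cone(\eta)$.
\end{proof}

\subsection{The infinite twist}

Let $\iota:R\to X$ be the inclusion of the term of degree zero. Our directed system is given by the maps $f_k=X^k\iota:X^k\to X^{k+1}$.

\begin{proof}[Proof of Theorem \ref{thm:projector}]
Let $\N^{\leq m}$ consist of the complexes equivalent to a bounded complex of sums of nontrivial Bott--Samelson bimodules in degrees $\leq m$. This class is closed under extensions, and under multiplication by any $F_i$ on either side.

By \eqref{eq:slide} we have $X^nB_i\simeq X^{n-i+1}B_1X^{i-1}$, where $n-i+1\geq2$. The braid relations give $X^2\simeq F_{n-2}\cdots F_1XF_1$, a positive word ending in $F_1^2$. So $X^nB_i\in\N^{\leq-2}$ by Lemma \ref{lem:B}(1). A bounded complex is an iterated extension of its terms, hence $X^n\N^{\leq m}\subset\N^{\leq m-2}$. Put $m_k=-2\lfloor k/n\rfloor$. Since $\Cone(\iota)\in\N^{\leq-1}$, we obtain
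\begin{equation}\label{eq:bounds}
X^kB_i\in\N^{\leq m_k},\qquad\Cone(f_k)\in\N^{\leq m_k-1}.
\end{equation}

Choose a bounded complex $D_k\simeq\Cone(f_k)$ which exhibits the second bound. Starting from $Z_0=R$, we define complexes $Z_k\simeq X^k$ inductively. The triangle of $f_k$ gives a map $tD_k\to X^k\simeq Z_k$, and we let $Z_{k+1}$ be its cone. Then $Z_{k+1}/Z_k=D_k$, and there is an equivalence $Z_{k+1}\simeq X^{k+1}$ which identifies the inclusion $Z_k\subset Z_{k+1}$ with $f_k$. These inclusions are termwise split, so $P_n=\bigcup_kZ_k$ is the homotopy colimit. It is concentrated in degrees $\leq0$ and agrees with $Z_k$ in degrees $\geq m_k$. In particular $P_n\in\K_n$. The terms of $P_n/R$ are sums of terms of the $D_k$, which proves (P2).

After applying any additive functor to abelian groups, $Z_k$ and $P_n$ have the same homology in degrees $>m_k$. For the functor $\HH$ this is the last claim of the theorem. For the functor $\Hom(M,(-)B_i)$, with $M$ a Bott--Samelson bimodule, it combines with \eqref{eq:bounds} to give
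\[
\Hom(t^jM,P_nB_i)\cong\Hom(t^jM,X^kB_i)=0\qquad\text{as soon as }m_k<j.
\]
By Lemma \ref{lem:terms}, $P_n$ is local, and (P1) follows from Lemma \ref{lem:local}(1).

Given a second pair satisfying (P1) and (P2), Lemma \ref{lem:local}(2) provides a unique map in each direction which commutes with the maps from $R$. By the same uniqueness, the two composites are identities.
\end{proof}

\section{Triply graded homology}\label{sec:homology}

\subsection{The Markov move}

We need the Markov move over $\Z$ and in a form which respects module structures, so we include a proof.

\begin{proposition}\label{prop:markov}
Let $n\geq2$ and $M,N\in\K_{n-1}$. There are isomorphisms
\begin{align*}
\DHom\big(I(L),I(M)F_{n-1}I(N)\big)&\cong\DHom(L,MN),\\
\DHom\big(I(L),I(M)F_{n-1}\inv I(N)\big)&\cong\DHom(L,q^{-4}at\,MN),
\end{align*}
natural in $L\in\DD_{n-1}$. In particular they are isomorphisms of right $\DEnd(L)$-modules.
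\end{proposition}

\begin{proof}
Put $R'=R_{n-1}$. Write $x,z$ for the left actions of $x_{n-1},x_n$ and $x',z'$ for their right actions. For an $R$-bimodule $C$, let $\Tr(C)\in\CC_{n-1}$ be the complex $C\xrightarrow{z-z'}q^{-2}C$ in $a$-degrees $0$ and $1$.

If $L\in\CC_{n-1}$ is represented by a projective resolution, then the cone of $z-z':q^2L[z,z']\to L[z,z']$ is a projective resolution of $I(L)$, functorial in $L$. Mapping it into $C$ gives
\[
\Hom_{\CC_n}(I(L),C)\cong\Hom_{\CC_{n-1}}(L,\Tr(C)),
\]
naturally in $L$ and $C$. Applied termwise, this gives $\DHom(I(L),C)\cong\DHom(L,\Tr(C))$ for $L\in\DD_{n-1}$ and $C\in\K_n$. Moreover $I(M)\,C\,I(N)=M\otimes_{R'}C\otimes_{R'}N$, with $z$ and $z'$ acting through $C$. Hence $\Tr(I(M)\,C\,I(N))\cong M\Tr(C)N$, and it remains to show that
\begin{equation}\label{eq:traces}
\Tr(F_{n-1})\simeq R',\qquad\Tr(F_{n-1}\inv)\simeq q^{-4}at\,R'.
\end{equation}

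Put $S=\Z[x_1,\ldots,x_{n-2},x,x']$, $\delta=x'-x$ and $w=x'-z$, so that $S/(\delta)=R'$. The defining relations $x+z=x'+z'$ and $xz=x'z'$ of $B_{n-1}$ are equivalent to $z-z'=\delta$ and $\delta w=0$. So, as $S$-modules,
\[
B_{n-1}=S[w]/(\delta w)=S\oplus\bigoplus_{k\geq1}R'w^k,\qquad R=\bigoplus_{k\geq0}R'w^k .
\]
The map $\e$ is reduction modulo $\delta$, and $\e^*$ is multiplication by $x-z'=w$. Cancelling the summands on which they are isomorphisms gives homotopy equivalences of complexes of $S$-modules
\[
F_{n-1}\simeq(S\to\underline{R'}),\qquad F_{n-1}\inv\simeq q^{-2}t\,S .
\]

On $R$ and $B_{n-1}$ we have $z-z'=\delta$, so $\Tr$ agrees there with the additive functor $\Kos(C)=(C\xrightarrow{\delta}q^{-2}C)$ from $S$-modules to $\CC_{n-1}$. Now $\Kos(R')=R'\oplus q^{-2}aR'$, and the second component of $\Kos(S)\to\Kos(R')$ is a quasi-isomorphism. Cancelling this component gives the first formula in \eqref{eq:traces}, and $\Kos(S)\cong q^{-2}aR'$ gives the second.
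\end{proof}

\subsection{The product}

Write $\eta=\eta_n$. By Lemma \ref{lem:local}(2), the maps $\eta P_n$ and $P_n\eta$ are equivalences $P_n\to P_nP_n$. By the same lemma they are equal, since $P_nP_n$ is local and $\eta^*$ takes both to $\eta\otimes\eta$. Call this equivalence $\theta$. The product on $\HHH(P_n)$ is $\alpha\cdot\alpha'=\theta\inv\circ(\alpha\otimes\alpha')$.

\begin{proposition}\label{prop:commutative}
The map $\eta^*:\DEnd(P_n)\to\HHH(P_n)$ is a ring isomorphism. If $f,g\in\DEnd(P_n)$ have even $t$-degrees and have $a$-degrees $j,j'$, then $f\circ g=(-1)^{jj'}g\circ f$.
\end{proposition}

\begin{proof}
This is the Eckmann--Hilton argument. From $\theta=P_n\eta$ we get $fP_n\circ\theta=\theta\circ f$, and from $\theta=\eta P_n$ we get $P_ng\circ\theta=\theta\circ g$. Since $fP_n$ and $P_ng$ commute up to the Koszul sign, so do $f$ and $g$. Furthermore
\[
\theta\circ f\circ g\circ\eta=(f\otimes g)\circ\theta\circ\eta=(f\circ\eta)\otimes(g\circ\eta),
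\]
so $\eta^*$ is multiplicative. It is bijective by Lemma \ref{lem:local}(2).
\end{proof}

\section{Endomorphisms of the projector}\label{sec:structure}

\subsection{Setting up the induction}

By Proposition \ref{prop:commutative}, it remains to compute $A=\DEnd(P_n)$. For $n=1$ we have $P_1=\Z[x_1]$, whose Hochschild cohomology is $\Z[x_1]\oplus q^{-2}a\Z[x_1]=\Z[u_1,\xi_1]$. From now on $n\geq2$, and we assume the following.

\begin{hypothesis}\label{hyp}
Theorem \ref{thm:main} holds for $A'=\DEnd(P_{n-1})$. In particular $A'$ is even.
\end{hypothesis}

Abbreviate
\[
P=I(P_{n-1}),\qquad\lambda=q^{2n}t^{2-2n},\qquad V=\lambda PY,\qquad W=PX .
\]
The functor $\DHom(P,-)$ takes values in right $A'$-modules. By \eqref{eq:absorb}, $P_{n-1}$ absorbs every Rouquier complex on $n-1$ strands. So Proposition \ref{prop:markov}, with $L=M=P_{n-1}$ and $N=F_{n-2}^{\pm1}\cdots F_1^{\pm1}$, gives isomorphisms of right $A'$-modules
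\begin{equation}\label{eq:XY}
\DHom(P,PX)\cong A',\qquad\DHom(P,PY)\cong q^{-4}at\,A'.
\end{equation}

\subsection{The map \texorpdfstring{$\beta$}{beta}}

\begin{lemma}\label{lem:phi}
We have $VB_i\simeq0\simeq WB_i$ for $2\leq i\leq n-1$, and $VB_1\simeq WB_1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:slide}, because $P$ kills $B_1,\ldots,B_{n-2}$. For the second, let $2\leq j\leq n-1$ and consider
\[
PF_{n-1}^{\pm1}\cdots F_{j+1}^{\pm1}\,F_j^{\pm1}\,B_{j-1}\cdots B_1 .
\]
The term $R$ of $F_j^{\pm1}$ contributes a contractible complex, since $B_{j-1}$ commutes with $F_{j+1}^{\pm1},\ldots,F_{n-1}^{\pm1}$ and is killed by $P$. So in this product $F_j$ may be replaced by $t\inv B_j$, and $F_j\inv$ by $q^{-2}tB_j$. Apply Lemma \ref{lem:B}(1) to $F_1^{\pm1}B_1$, and then make these replacements for $j=2,\ldots,n-1$ in turn. With $E=PB_{n-1}\cdots B_1$, the result is
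\[
PXB_1\simeq q^2t^{1-n}E,\qquad PYB_1\simeq q^{2-2n}t^{n-1}E .
\]
The ratio of the two shifts is $\lambda$.
\end{proof}

\begin{proposition}\label{prop:beta}
There is a map $\beta:V\to W$ whose cone $Q$ is local.
\end{proposition}

\begin{proof}
Write $B=B_1$ and choose any equivalence $\phi:VB\to WB$. The triangle $tF_1\to B\xrightarrow{\e}R\to F_1$ gives an exact sequence
\[
\Hom(V,W)\longrightarrow\Hom(VB,W)\longrightarrow\Hom(tVF_1,W).
\]
The inverse of $YF_1$ is $F_2\cdots F_{n-1}$, which $PX$ absorbs by Lemma \ref{lem:phi} and \eqref{eq:absorb}. Hence
\[
\DHom(PYF_1,PX)\cong\DHom(P,PXF_2\cdots F_{n-1})\cong\DHom(P,PX)\cong A'.
\]
The group $\Hom(tVF_1,W)$ is the component of degree $t\lambda=q^{2n}t^{3-2n}$, and it vanishes because $A'$ is even. So there is a map $\beta:V\to W$ with
\[
\beta\circ V\e=W\e\circ\phi .
\]

Tensor this equation on the right with $B$:
\[
\beta B\circ V\e B=W\e B\circ\phi B .
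\]
The right-hand side has a right inverse by Lemma \ref{lem:B}(1), and therefore so does $\beta B$. For each $j$ and each Bott--Samelson bimodule $M$, the map $\beta B$ thus induces a surjection
\[
\Hom(t^jM,VB)\longrightarrow\Hom(t^jM,WB).
\]
These two abelian groups are isomorphic, via $\phi$. They are finitely generated, being subquotients of groups of degree zero maps between finitely generated graded bimodules. A surjection between isomorphic finitely generated abelian groups is bijective. It follows that $\Hom(t^jM,QB)=0$ for all $j$ and $M$, so $QB\simeq0$ by Lemma \ref{lem:terms}. For $i\geq2$ we have $QB_i\simeq0$ by Lemma \ref{lem:phi}.
\end{proof}

\subsection{The endomorphism ring}\label{subsec:ring}

The map $I(\eta_{n-1}):R\to P$ has its cone in $\N$. By Lemma \ref{lem:local}(2) there is a map $\nu:P\to P_n$ with $\nu\circ I(\eta_{n-1})=\eta_n$. The map $\nu^*:A\to\DHom(P,P_n)$ is bijective, since that lemma identifies both sides compatibly with $\HHH(P_n)$. The rule $\rho(f)\circ\nu=\nu\circ I(f)$ therefore defines a ring homomorphism $\rho:A'\to A$, and
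\begin{equation}\label{eq:A}
\DHom(P,P_n)\cong A
\end{equation}
as right $A'$-modules, where $A'$ acts on $A$ by right multiplication through $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:beta} gives a triangle
\begin{equation}\label{eq:first}
\lambda PY\xrightarrow{\ \beta\ }PX\longrightarrow Q\longrightarrow t\inv\lambda PY .
\end{equation}
Tensor it on the right with $P_n$. By \eqref{eq:absorb} and Lemma \ref{lem:local}(2) we have $PXP_n\simeq P_n\simeq PYP_n$, and also $QP_n\simeq Q$ because $Q$ is local. We obtain a second triangle
\begin{equation}\label{eq:second}
\lambda P_n\xrightarrow{\ u\ }P_n\longrightarrow Q\longrightarrow t\inv\lambda P_n
\end{equation}
for some $u\in A$ of degree $\lambda$. We apply $\DHom(P,-)$ to both triangles, and put $H=\DHom(P,Q)$.

By \eqref{eq:XY}, the map induced by $\beta$ goes from $\lambda q^{-4}at\,A'$ to $A'$. It vanishes, since its source lives in odd $t$-degrees and its target is even. So \eqref{eq:first} yields an exact sequence
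\[
0\longrightarrow A'\longrightarrow H\longrightarrow\lambda q^{-4}a\,A'\longrightarrow0 .
\]
Thus $H$ is even, and it is free over $A'$ on two generators, of degrees $q^0a^0t^0$ and $q^{2n-4}at^{2-2n}$.

By \eqref{eq:A}, the triangle \eqref{eq:second} yields a long exact sequence of right $A'$-modules
\[
\cdots\longrightarrow\lambda A\xrightarrow{\ u\ }A\longrightarrow H\longrightarrow t\inv\lambda A\longrightarrow\cdots,
\]
in which $u$ acts by left multiplication. The ring $A\cong\HHH(P_n)$ lives in $t$-degrees $\leq0$, and $u$ has $t$-degree $2-2n<0$. Hence
\begin{equation}\label{eq:separated}
\text{in any fixed $t$-degree, $u^mA$ vanishes for large $m$.}
\end{equation}
As $H$ is even, the part $A^{\mathrm{odd}}$ of odd $t$-degree satisfies $A^{\mathrm{odd}}=uA^{\mathrm{odd}}$. By \eqref{eq:separated}, $A$ is even. The map $H\to t\inv\lambda A$ then vanishes by parity, so multiplication by $u$ is injective and $A/uA\cong H$.

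Lift the two generators of $H$ to homogeneous elements $e,\xi\in A$. Then $A=eA'\oplus\xi A'\oplus uA$. Iterating this and using \eqref{eq:separated}, we see that
\begin{equation}\label{eq:basis}
\{u^me,\ u^m\xi\ :\ m\geq0\}\quad\text{is a basis of $A$ as a right $A'$-module.}
\end{equation}
In particular the subring of $A$ in degree $q^0a^0t^0$ is the infinite cyclic group $\Z e$. Writing $1=ce$ and $e^2=de$ with $c,d\in\Z$, we get $e=cde$, so $e=\pm1$.

Since $A$ is even, Proposition \ref{prop:commutative} shows that it is graded commutative with respect to the $a$-degree. Hence $2\xi^2=0$. But $A$ is torsion free by \eqref{eq:basis} and Hypothesis \ref{hyp}, so $\xi^2=0$. It follows that $\rho$ extends to a homomorphism of triply graded rings
\[
\Z[u_1,\ldots,u_n,\xi_1,\ldots,\xi_n]\longrightarrow A,\qquad u_n\mapsto u,\quad\xi_n\mapsto\xi .
\]
It is bijective by \eqref{eq:basis}. This completes the induction.
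\end{proof}

\end{document}
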